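\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\newcommand{\reals}{\mathbb R}
\newcommand{\X}{\mathcal X}
\newcommand{\T}{\mathcal T}
\newcommand{\aff}{\mathrm{aff}}
\newcommand{\PR}[1]{\mathrm{P}\!\left[#1\right]}
\newcommand{\EX}[1]{\mathbb{E}\!\left[#1\right]}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[2]{\Vert #2\Vert_{#1}}
\newcommand{\Lr}[1]{\Vert #1\Vert_{L^{2r}}}
\newcommand{\va}{\mathbf a}
\newcommand{\ve}{\mathbf e}
\newcommand{\vg}{\mathbf g}
\newcommand{\vu}{\mathbf u}
\newcommand{\vv}{\mathbf v}
\newcommand{\vx}{\mathbf x}
\newcommand{\vy}{\mathbf y}
\newcommand{\mA}{\mathbf A}
\newcommand{\mI}{\mathbf I}
\newcommand{\mM}{\mathbf M}
\newcommand{\mU}{\mathbf U}
\newcommand{\mZ}{\mathbf Z}

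\title{Noisy Thresholding-Based Subspace Clustering\\ via a Single Moment Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider noisy samples from a union of subspaces and the graph that the
thresholding-based subspace clustering (TSC) algorithm builds from them.
Heckel and B\"olcskei gave a condition on the subspace affinities and the noise
level under which, with high probability, this graph links only points from the
same subspace. We give a short, self-contained proof of their theorem. All
unwanted contributions to the correlation of two points are collected in one
random variable, and a single moment of that variable is bounded by the triangle
inequality. No concentration of measure result is needed. The proof retains the
original clustering condition, including its constant, improves the probability
estimate, and removes the assumption on the ambient dimension.
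\end{abstract}

\section{Introduction}

Suppose that $N$ unlabeled points in $\reals^m$ have been sampled from $L$ unknown
linear subspaces and then perturbed by noise. Subspace clustering is the task of
deciding which points came from the same subspace; see \cite{vidal} for a survey
of methods and applications. A common strategy is to build a similarity graph on
the points and to partition it by spectral clustering \cite{luxburg}. The first
thing to ask of such a graph is that no edge joins points from different
subspaces.

For sparse subspace clustering \cite{ssc}, guarantees of this kind that allow the
subspaces to intersect were obtained in \cite{sc12} for noiseless data and in
\cite{sec14} for noisy data. The thresholding-based subspace clustering (TSC)
algorithm of Heckel and B\"olcskei \cite{hb_icassp} uses a much cheaper graph, in
which each point is linked to the $q$ points most strongly correlated with it.
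The main result of \cite{hb_isit}, Thm.~1 there, is a comparable guarantee for TSC
under Gaussian noise. Its proof is sketched in \cite{hb_isit}, with the details
deferred to \cite{hb_journal}. This analysis was later extended to randomly
projected data \cite{htb14,htb17} and to perturbed similarity measures
\cite{lipor}. Graphs defined by a fixed correlation threshold are studied in
\cite{ligu,wang}, with the different aim of bounding the number of misclassified
points.

\paragraph*{Contributions:}
We prove \cite[Thm.~1]{hb_isit} by an elementary argument. The earlier proof
combines separate tail bounds for the noise, for the correlations across
subspaces, and for an order statistic. We instead bound the moment of order about
$6\log N$ of a single error variable, using one inequality for all of its parts.
What remains is to count successes in independent trials. The resulting statement
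is slightly stronger than the original: the hypothesis $m\geq 6\log N$
disappears, and all constants are explicit. The same argument relaxes the affinity
condition by a factor of order $\sqrt{\log N}$ when the subspace dimensions are at
least of order $\log^2 N$. Outlier detection, the subject of a separate result in
\cite{hb_isit}, is not treated here.

\paragraph*{Notation:}
Vectors and matrices are set in boldface. We write $\norm{2}{\cdot}$ for the
Euclidean norm, $\norm{2\to2}{\cdot}$ for the spectral norm, and $\norm{F}{\cdot}$
for the Frobenius norm. For a random scalar or vector $X$ and an integer $r\geq1$,
we put $\Lr{X}\coloneqq(\EX{\norm{2}{X}^{2r}})^{1/(2r)}$. Logarithms are natural,
$[N]\coloneqq\{1,\dots,N\}$, $x\wedge y\coloneqq\min(x,y)$, and $S^{d-1}$ is the
unit sphere of $\reals^d$.

\section{Problem statement and the TSC algorithm}

Let $S_1,\dots,S_L$ be subspaces of $\reals^m$ of dimensions $d_1,\dots,d_L\geq1$,
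and let $d_{\min}$ and $d_{\max}$ be the smallest and the largest of these
dimensions. The data set $\X=\{\vx_1,\dots,\vx_N\}$ is divided into groups
$\X_1,\dots,\X_L$ of sizes $n_1,\dots,n_L$. A point of $\X_l$ has the form
$\vx_i=\vy_i+\ve_i$, with signal $\vy_i\in S_l$ and noise $\ve_i$. The algorithm
sees only $\X$ and has to recover the groups.

\medskip
\noindent{\bf The TSC algorithm \cite{hb_icassp,hb_isit}.}
The input is $\X$ and an integer $q\geq1$.

{\bf Step 1:} For each $i\in[N]$, let $\T_i$ consist of the $q$ indices $j\neq i$
with the largest values of $|\ip{\vx_i}{\vx_j}|$, ties being broken arbitrarily.
Put $\mZ_{ij}=|\ip{\vx_i}{\vx_j}|$ for $j\in\T_i$ and $\mZ_{ij}=0$ otherwise, and
set $\mA=\mZ+\mZ^T$.

{\bf Step 2:} Take the position of the largest gap in the spectrum of the
normalized Laplacian of $\mA$ as an estimate $\hat L$ of $L$.

{\bf Step 3:} Split the weighted graph $\mA$ into $\hat L$ parts by normalized
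spectral clustering.

\medskip
The success criterion of \cite{hb_isit} involves the first step only.

\begin{definition}
The subspace detection property holds if
\begin{enumerate}
\item[i.] $\mA_{ij}=0$ whenever $\vx_i$ and $\vx_j$ lie in different groups, and
\item[ii.] each row $i$ of $\mA$ has at least $q$ nonzero entries at indices $j$
for which $\vx_j$ lies in the group of $\vx_i$.
\end{enumerate}
\end{definition}

\section{Performance guarantees}

As in \cite{hb_isit}, the subspaces are fixed and the points are random. Let the
columns of $\mU^{(l)}\in\reals^{m\times d_l}$ be an orthonormal basis of $S_l$.
The affinity of two subspaces \cite{sc12,sec14} and the largest affinity are
\[
\aff(S_k,S_l)\coloneqq\frac{\norm{F}{{\mU^{(k)}}^T\mU^{(l)}}}{\sqrt{d_k\wedge d_l}},
\qquad
\alpha\coloneqq\max_{k\neq l}\,\aff(S_k,S_l),
\]
with $\alpha=0$ if $L=1$.

\begin{theorem}\label{thm:main}
Let $\sigma\geq0$ and let $n_l\geq6q$ for all $l\in[L]$. Generate each
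$\vx_i\in\X_l$ as $\vx_i=\vy_i+\ve_i$ with $\vy_i=\mU^{(l)}\va_i$, where $\va_i$
is uniform on $S^{d_l-1}$, $\ve_i\sim\mathcal N(\mathbf 0,(\sigma^2/m)\mI)$, and
all the $\va_i$ and $\ve_i$ are independent. If
\begin{equation}\label{eq:cond}
\alpha+\frac{\sigma(1+\sigma)}{\sqrt{\log N}}\frac{\sqrt{d_{\max}}}{\sqrt m}
\leq\frac{1}{12\log N},
\end{equation}
then the subspace detection property fails with probability at most
\[
\frac3N+\sum_{l\in[L]}n_l\,e^{-(n_l-1)/15}.
\]
\end{theorem}

\begin{proof}
The complete proof is in the appendix.
\end{proof}

Thm.~\ref{thm:main} contains \cite[Thm.~1]{hb_isit}. That result has the same data
model and the same Cond.~\eqref{eq:cond}, assumes in addition that
$m\geq6\log N$, and bounds the failure probability by
$10/N+\sum_l n_le^{-c(n_l-1)}$ for an absolute constant $c>0$. Changing one line
of our proof gives the following variant, also proved in the appendix.

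\begin{corollary}\label{cor:large}
Thm.~\ref{thm:main} remains true if $\alpha$ in \eqref{eq:cond} is replaced by
\[
\alpha'\coloneqq\frac{\alpha}{\sqrt{3\log N}}+\frac1{\sqrt{d_{\min}}}.
\]
\end{corollary}

\paragraph*{The noiseless case:}
For $\sigma=0$, Thm.~\ref{thm:main} requires $\alpha\leq1/(12\log N)$, whatever the
dimensions of the subspaces. If $d_{\min}\geq(24\log N)^2$, then by
Cor.~\ref{cor:large} the weaker condition $\alpha\leq1/(8\sqrt{3\log N})$ suffices.

\paragraph*{The noisy case:}
The form of \eqref{eq:cond} can be read off from the proof. After scaling by
$\sqrt{d_l}$, the correlation of two signals in $S_l$ is of order one with
constant probability. On the same scale, and in the $L^{2r}$ norm with
$r\approx3\log N$, a signal from another subspace contributes at most $r\alpha$,
and the noise contributes at most $\sqrt{3r}\,\sigma(1+\sigma)\sqrt{d_{\max}/m}$.
Up to the rounding of $r$, Cond.~\eqref{eq:cond} says that these two numbers add
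up to at most $1/4$.

\paragraph*{Comparison with the earlier proof:}
From \cite{hb_isit,hb_journal} we keep the expansion of $\ip{\vx_i}{\vx_j}$ into
signal and noise terms, the plan of finding $q$ large correlations within the
group of each point, and the final union bound. The simplification lies in the
estimates. The error terms are inner products of independent random vectors. The
earlier proof handles them by concentration inequalities, in the manner of
\cite{sc12}, and gives the noise and the cross-subspace terms separate thresholds
and exceptional events. Its noise estimate holds for a restricted range of
deviations, which is the source of the assumption $m\geq6\log N$. For moments, the
inner product of two independent vectors costs just one conditioning, see
\eqref{eq:inner}, and the different terms simply add. We thus need a single
threshold and a single application of Markov's inequality for all of them.

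This economy also matters for the constant. With the parameter values in the
sketch of \cite{hb_isit}, the noise terms can take up $4\sqrt6/12>0.81$ of an
available margin of $2/3$. Those values therefore call for a somewhat smaller
right-hand side in \eqref{eq:cond}, and the related result \cite[Thm.~2]{htb14}
has $15$ in place of $12$. The proof below works with $12$.

We claim no novelty for the individual tools. Inequality \eqref{eq:moment} is a
moment counterpart of the known tail bounds for Gaussian quadratic forms
\cite{lm,hkz}. Passing from moments of logarithmic order to tails is standard
\cite[Ch.~7]{fr}, as is the representation of a uniform unit vector as a
normalized Gaussian vector, used for this problem in, e.g., \cite{ligu}. The count
in Step 3 ends with the usual Chernoff argument. The proof does not rely on any
result from these references.

\section*{Appendix: Proof of Thm.~\ref{thm:main}}

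For $i\neq j$ with $\vx_i\in\X_l$ and $\vx_j\in\X_k$, write
\[
\sqrt{d_l}\,\ip{\vx_i}{\vx_j}=s_{ij}+w_{ij},
\qquad
s_{ij}\coloneqq
\begin{cases}
\sqrt{d_l}\,\ip{\va_i}{\va_j}, & k=l,\\
0, & k\neq l.
\end{cases}
\]
Let $B_i$ be the number of indices $j\neq i$ with $|s_{ij}|\geq5/6$. We will show
that
\begin{equation}\label{eq:goal}
\PR{|w_{ij}|\geq\tfrac5{12}}\leq\frac{3}{N^3}
\qquad\text{and}\qquad
\PR{B_i<q}\leq e^{-(n_l-1)/15}.
\end{equation}
This suffices. By a union bound, outside an event whose probability is at most the
bound in the theorem, $|w_{ij}|<5/12$ for all $i\neq j$ and $B_i\geq q$ for all
$i$. For each $\vx_i\in\X_l$, the quantity $\sqrt{d_l}\,|\ip{\vx_i}{\vx_j}|$ is
then above $5/12$ for at least $q$ other points of $\X_l$, and below $5/12$ for all
points outside $\X_l$. Hence all $q$ indices in $\T_i$ belong to points of $\X_l$
and carry nonzero weights, which is the subspace detection property.

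Below, $\vg=(g_1,\dots,g_d)$ denotes a standard Gaussian vector. Recall that
$\vg/\norm2\vg$ is uniform on $S^{d-1}$ and independent of $\norm2\vg$.

\paragraph*{Step 1: The moment bound.}
Let $\vu\in\reals^d$ be either $\mathcal N(\mathbf 0,\mI/d)$ or uniform on
$S^{d-1}$. For every integer $r\geq1$ and every fixed matrix $\mM$ with $d$
columns,
\begin{equation}\label{eq:moment}
d\,\Lr{\mM\vu}^2\;\leq\;\norm F\mM^2+(r-1)\norm{2\to2}\mM^2\;\leq\;r\norm F\mM^2 .
\end{equation}
To see this, note that $\norm2{\mM\vg}^2$ has the law of
$Q=\sum_h\lambda_hg_h^2$, where the $\lambda_h$ are the eigenvalues of $\mM^T\mM$.
Gaussian integration by parts, $\EX{g_hf(\vg)}=\EX{\partial_hf(\vg)}$, applied to
$f=g_hQ^p$ gives
\[
\EX{Q^{p+1}}=\sum_h\lambda_h\,\EX{Q^p+2p\lambda_hg_h^2Q^{p-1}}
\leq\left(\norm F\mM^2+2p\norm{2\to2}\mM^2\right)\EX{Q^p}.
\]
Iterating over $p=0,\dots,r-1$ and applying the arithmetic--geometric mean
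inequality to the $r$ factors proves \eqref{eq:moment} for $\vu=\vg/\sqrt d$. For
$\vu=\vg/\norm2\vg$, independence and Jensen's inequality give
$\Lr{\mM\vg}=\Lr{\vg}\Lr{\mM\vu}\geq\sqrt d\,\Lr{\mM\vu}$, so \eqref{eq:moment}
holds in this case too.

If $\vv$ is a random vector independent of $\vu$, conditioning on $\vv$ and taking
$\mM=\vv^T$ in \eqref{eq:moment} yields
\begin{equation}\label{eq:inner}
\Lr{\ip\vu\vv}\leq\sqrt{r/d}\;\Lr\vv .
\end{equation}

\paragraph*{Step 2: The error $w_{ij}$ is small.}
Set $r=\lfloor3\log N\rfloor$, which is positive since $N\geq6$, and
$\eta=\sigma\sqrt{rd_{\max}/m}$. Multiplying \eqref{eq:cond} by $3\log N$ shows that
\begin{equation}\label{eq:budget}
3\alpha\log N+\sqrt3\,(1+\sigma)\eta\leq\tfrac14 .
\end{equation}
The variable $w_{ij}$ is $\sqrt{d_l}$ times the sum of $\ip{\vy_i}{\vy_j}$ (present
only if $k\neq l$), $\ip{\vy_i}{\ve_j}+\ip{\ve_i}{\vy_j}$, and $\ip{\ve_i}{\ve_j}$.
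The first term equals $\ip{\va_j}{\mM\va_i}$ with $\mM={\mU^{(k)}}^T\mU^{(l)}$, and
$\norm F\mM\leq\alpha\sqrt{d_k}$. The second is $\mathcal N(0,2\sigma^2/m)$, as one
sees by conditioning on the unit vectors $\vy_i$ and $\vy_j$. Therefore
\eqref{eq:moment} and \eqref{eq:inner} give
\begin{align}
\sqrt{d_l}\,\Lr{\ip{\vy_i}{\vy_j}}
&\leq\sqrt{rd_l/d_k}\;\Lr{\mM\va_i}\leq r\norm F\mM/\sqrt{d_k}\leq3\alpha\log N,
\label{eq:cross}\\
\sqrt{d_l}\,\Lr{\ip{\vy_i}{\ve_j}+\ip{\ve_i}{\vy_j}}
&\leq\sigma\sqrt{2rd_l/m}\leq\sqrt2\,\eta,\nonumber\\
\sqrt{d_l}\,\Lr{\ip{\ve_i}{\ve_j}}
&\leq\eta\,\Lr{\ve_i}\leq\eta\,\sigma\sqrt{1+r/m}\leq\eta(\sigma+\eta).\nonumber
\end{align}
The second line uses \eqref{eq:moment} in dimension one, and the third uses the
first inequality in \eqref{eq:moment} for the identity matrix. By
\eqref{eq:budget} we have $\eta\leq1/4$, so $\sqrt2+\eta\leq\sqrt3$. Adding the
three lines and using \eqref{eq:budget} again, we get $\Lr{w_{ij}}\leq1/4$.
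Markov's inequality now gives the first half of \eqref{eq:goal}:
\[
\PR{|w_{ij}|\geq\tfrac5{12}}\leq\left(\tfrac9{25}\right)^{r}\leq e^{-r}\leq\frac{e}{N^3}.
\]

\paragraph*{Step 3: Many $s_{ij}$ are large.}
Write $d=d_l$, $n=n_l$, and $t=5/6$, and condition on $\va_i$. The $n-1$ variables
$s_{ij}$ with $\vx_j\in\X_l$, $j\neq i$, are then independent and, by rotation
invariance, distributed as $\sqrt d\,g_1/\norm2\vg$. Let
$R=(g_2^2+\dots+g_d^2)^{1/2}$, so that $R$ is independent of $g_1$ and
$\EX R\leq\sqrt{d-1}\leq\sqrt{d-t^2}$. The density of $|g_1|$ is at most
$\sqrt{2/\pi}<4/5$, hence
\[
\PR{|s_{ij}|<t}=\PR{|g_1|<\frac{tR}{\sqrt{d-t^2}}}
\leq\frac45\cdot\frac{t\,\EX R}{\sqrt{d-t^2}}\leq\frac23 .
\]
Thus $\EX{2^{-B_i}}\leq(\frac23+\frac13\cdot\frac12)^{n-1}=(5/6)^{n-1}$. Since
$q-1\leq(n-1)/6$, Markov's inequality gives
\[
\PR{B_i<q}\leq2^{q-1}\,\EX{2^{-B_i}}\leq\left(2^{1/6}\cdot\tfrac56\right)^{n-1}
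\leq e^{-(n-1)/15},
\]
where the last step uses $2(5/6)^6<0.67<e^{-2/5}$. This is the second half of
\eqref{eq:goal}, and Thm.~\ref{thm:main} is proved. \qed

\paragraph*{Proof of Cor.~\ref{cor:large}:}
In \eqref{eq:cross}, use the first inequality in \eqref{eq:moment} together with
$\norm{2\to2}\mM\leq1$. This gives
\[
\sqrt{d_l}\,\Lr{\ip{\vy_i}{\vy_j}}
\leq\sqrt{\frac{r}{d_k}\left(\norm F\mM^2+r\right)}
\leq\sqrt r\,\alpha+\frac r{\sqrt{d_{\min}}}\leq3\alpha'\log N .
\]
The rest of the proof applies with $\alpha'$ in place of $\alpha$. \qed

\end{document}
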